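\documentclass{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{question}{Central Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Leakage Resilience of Correlation Extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A correlation extractor is a protocol by which two parties holding correlated $n$-bit shares produce secure oblivious transfers, even if a corrupt party has learned $t$ arbitrary bits of information about the shares. The known constructions require $t<n/2$, and this limit cannot be passed with the correlations they use. We show that it can be passed with other correlations, and we determine the trade-off between leakage and output up to a constant factor. The largest number of transfers that can be extracted is $\Theta((n-t)^2/n)$. In particular, the largest tolerable leakage is $n-\Theta(\sqrt n)$ bits.

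Our protocol has two messages. For every fixed $\delta>0$ it tolerates $(1-\delta)n$ bits of leakage, runs in polynomial time, and gives linearly many transfers with exponentially small error. The matching bound holds for all correlations and any number of rounds.

The proofs develop an idea of G\"urp\i nar and Romashchenko: mutual information carried by a well-mixing graph is hard to destroy, whereas every secret key destroys some of it.
\end{abstract}

\section{Introduction}

This paper is about protocols by which two parties, Alice and Bob, recover fresh secret correlations from data that has partly leaked. Secure two-party computation is impossible from scratch if the parties have unlimited computing power. It becomes possible if they are given \emph{oblivious transfers} \cite{kilian}, which a dealer can prepare in advance in the form of correlated random strings \cite{beaver}. These strings, called \emph{shares}, must be stored until they are needed, and in the meantime one party may learn something about the share of the other.

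For a shared secret key the analogous problem is solved by privacy amplification: if $t$ bits of information about an $n$-bit key have leaked, hashing gives nearly $n-t$ fresh bits. For oblivious transfer the problem is harder, because the adversary is one of the two participants. Ishai, Kushilevitz, Ostrovsky, and Sahai \cite{ikos} called a protocol for this task a \emph{correlation extractor}. The best results that we know of can be summarized as follows.

\begin{theorem}[informal summary of \cite{gims,bmn,bgmn}]\label{th:known}
(a) For every $\delta>0$ there is a correlation with $n$-bit shares from which $\Omega(n)$ oblivious transfers can be extracted after $(1/2-\delta)n$ bits of leakage.

(b) For the inner-product correlations used in these works, the constant $1/2$ cannot be increased.
\end{theorem}

Three features of the model matter for what follows. The formal definition is in Section~2.

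\smallskip\noindent
\textbf{Clarification 1: the output.}
Producing $k$ random oblivious transfers means that Alice gets $k$-bit strings $U,P$ and Bob gets $k$-bit strings $V,Q$, uniformly distributed subject to
\[
P\oplus Q=U\wedge V .
\]
Thus Bob's bit $V_i$ selects one of Alice's two bits $P_i$ and $P_i\oplus U_i$. Alice must not learn $V$, and Bob must not learn $U$. As in the works cited above, a corrupt party follows the protocol but has unlimited computing power.

\smallskip\noindent
\textbf{Clarification 2: the leakage.}
Before the protocol starts, the corrupt party learns $t$ bits that are an arbitrary function of \emph{both} shares. So it may look at its own share before deciding what to steal. The protocol does not know this function.

\smallskip\noindent
\textbf{Clarification 3: the correlation.}
The designer of the protocol chooses the joint distribution of the shares. This distribution is public. The only restriction is that each share has $n$ bits.

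\smallskip

Theorem~\ref{th:known}(b) concerns particular correlations, and this line of work leaves the general problem open.

\begin{question}
Is there a correlation that withstands the leakage of more than half of a share? If so, how much leakage can be tolerated, and how many transfers can still be extracted?
\end{question}

We answer the question with two theorems. Throughout the paper, $g=n-t$ is the gap between the length of a share and the length of the leakage.

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ with the following property. For all integers $n,g$ with $C\sqrt n\le g\le n$, there are a correlation with $n$-bit shares and a two-message protocol that tolerates $n-g$ bits of leakage and produces at least $cg^2/n$ oblivious transfers with error at most $2^{-cg^2/n}$.

For every fixed $\delta>0$ and $g\ge\delta n$, the dealer and both parties run in time polynomial in $n$.
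\end{theorem}

\begin{theorem}\label{th:converse}
Suppose that, for some correlation with $n$-bit shares, a protocol with any number of rounds tolerates $n-g$ bits of leakage, $0\le g\le n$, and produces $k\ge1$ oblivious transfers with error at most $2^{-40}$. Then
\[
k\le \frac{90\,(g+61)^2}{n}.
\]
\end{theorem}

So nothing special happens at $t=n/2$. For a small constant error, extraction is possible up to $t=n-\Theta(\sqrt n)$ and no further. If a fraction $\delta$ of the share survives, the best production rate is $\Theta(\delta^2)$, in contrast with the rate $\delta$ of privacy amplification.

\smallskip

\emph{Earlier work on correlation extractors.}
The extractor of \cite{ikos} starts from independent copies of oblivious transfer and tolerates a small constant fraction of leakage. Gupta, Ishai, Maji, and Sahai \cite{gims} brought this fraction close to $1/4$, the limit for that correlation (see \cite{imsw}). They also extracted one transfer from the inner-product correlation with a fraction close to $1/2$. Block, Maji, and Nguyen \cite{bmn} obtained $n^{1-o(1)}$ transfers at this leakage rate. They introduced the \emph{simple partition number} of a correlation, which bounds its resilience, and deduced Theorem~\ref{th:known}(b). Block, Gupta, Maji, and Nguyen \cite{bgmn} reached a linear number of transfers.

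Two components of our protocol come from these papers. One is the reduction of an inner product to a single product by means of random dual subspaces \cite{gims,bmn}. The other is the masking by multiplicative codes \cite{ikos,bgmn}, with a Fourier analysis of the kind used by Dodis and Smith \cite{ds}. The new element is the correlation itself, together with the way it is sampled.

\smallskip

\emph{Mutual information that is hard to destroy.}
Our starting point is the work of G\"urp\i nar and Romashchenko \cite{gr} on the communication needed for secret key agreement. They play two facts against each other. First, if the inputs form an edge of a graph with a large spectral gap, then no short condition can noticeably decrease their mutual information. Second, a transcript together with a secret key must decrease it by the length of the key (see also \cite{rz}). Hence the transcript is long.

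Leakage is also a condition of bounded length. Accordingly, the first fact suggests how to design a correlation, and the second limits what any correlation can do. However, the spectral method cannot simply be applied to the graph of the shares. In a dense graph with $2^n$ vertices in each part, the expander mixing lemma controls sets only down to size about $2^{n/2}$, which is again one half. We apply the method instead to short \emph{blocks} computed from the shares, in which the surviving entropy is concentrated.

\smallskip

\emph{Overview of the proofs.}
In Theorem~\ref{th:main}, the main parts of the two shares are independent random strings. Each of them is encoded by a list-recoverable code into $\Theta(g)$ blocks of $\Theta(n/g)$ bits. For each position, the dealer gives the parties additive shares of the inner product of their blocks at that position. All these additive shares together take only $g/4$ bits for each party. After the leakage, the parties select $\Theta(g^2/n)$ positions at random. Although a share may have lost almost all of its entropy, the selected blocks have entropy rate close to $1$. A spectral estimate then shows that the parties can turn these inner products into oblivious transfers.

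In Theorem~\ref{th:converse}, we first show that a run of the protocol reveals only $O(g)$ bits about the shares. Otherwise a leaked fingerprint of a share would identify it. Consequently the adversary can afford to leak $J=\Omega(n/g)$ imaginary runs. Each run gives a key with $\Omega(k)$ secret bits, and these bits must stay secret given all the other runs. So the $J$ runs use up $\Omega(Jk)$ bits of mutual information, while only $O(g)$ bits are available. An adversary who stores many independent simulations also appears in the bound of Dziembowski and Maurer \cite{dm} for the bounded-storage model. Our comparison with independent inputs follows Tyagi and Watanabe \cite{tw}, who also bound oblivious transfer through key agreement.

\smallskip

\emph{Plan of the paper.}
Section~2 contains the definitions and two known facts about codes. Section~3 reduces the effect of leakage to a combinatorial property of a code. Section~4 gives the spectral estimate and proves Theorem~\ref{th:main}. Section~5 proves Theorem~\ref{th:converse}. The code is constructed in the Appendix.

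\section{Preliminaries}

\paragraph{Entropy and Statistical Distance.}
Logarithms are binary, and all random variables have finite range. Two distributions are \emph{$\gamma$-close} if their total variation distance is at most $\gamma$. We say that $A$ is \emph{$\gamma$-uniform given $Z$} if $(Z,A)$ is $\gamma$-close to $(Z,\tilde A)$, where $\tilde A$ is uniform and independent of $Z$.

Let $H_2$ be the binary entropy function. If $A,A'$ are $k$-bit strings and $(A,Z)$ is $\gamma$-close to $(A',Z')$, with $\gamma\le1/2$, then
\begin{equation}\label{eq:cont}
|H(A|Z)-H(A'|Z')|\le \gamma k+H_2(\gamma).
\end{equation}
To see this, couple the two pairs optimally and condition on whether they coincide. By Fano's inequality, the same quantity bounds $H(A|B)$ when $\Pr[A\ne B]\le\gamma$.

Next, let $\mu,\nu$ be two distributions of a triple $(A,B,Z)$, and suppose that under $\nu$ the variables $A,B$ are independent given $Z$. Then
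\begin{equation}\label{eq:dom}
\mu\le 2^{D}\nu\ \text{ pointwise}\quad\Longrightarrow\quad I_\mu(A:B|Z)\le D .
\end{equation}
Indeed, the Kullback--Leibler divergence of $\mu$ from $\nu$ is at most $D$. It equals $I_\mu(A:B|Z)$ plus the divergences for $Z$, for $A$ given $Z$, and for $B$ given $Z$, which are non-negative.

\paragraph{Communication Protocols.}
Alice has an input $X$ and private coins $r_A$. Bob has an input $Y$ and private coins $r_B$. The coins are independent of each other and of $(X,Y)$. The transcript is denoted $T$. We assume that the protocol is defined on all pairs of inputs, extending it arbitrarily if necessary. Alice's output is a function of her \emph{view} $(X,r_A,T)$, and likewise for Bob.

The pairs $((x,r_A),(y,r_B))$ that lead to a given transcript form a combinatorial rectangle. We use two standard consequences.
\begin{itemize}
\item[(R1)] Given $(X,T)$, the coins $r_A$ are independent of $(Y,r_B)$. The symmetric statement holds for Bob.
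\item[(R2)] If $X$ and $Y$ are independent, then the two views are independent given $T$.
\end{itemize}

\paragraph{Correlation Extractors.}
A \emph{correlation with $n$-bit shares} is a random pair $(X,Y)\in\{0,1\}^n\times\{0,1\}^n$.

\begin{definition}\label{def:ext}
A protocol on inputs $(X,Y)$ \emph{tolerates $t$ bits of leakage and produces $k$ oblivious transfers with error $\eps$} if Alice outputs $k$-bit strings $U,P$, Bob outputs $k$-bit strings $V,Q$, and for every function $L=L(X,Y)$ with values in $\{0,1\}^t$:
\begin{itemize}
\item[(i)] $(U,P,V,Q)$ is $\eps$-close to the uniform distribution on the solutions of $P\oplus Q=U\wedge V$;
\item[(ii)] $V$ is $\eps$-uniform given Alice's view and $L$;
\item[(iii)] $U$ is $\eps$-uniform given Bob's view and $L$.
\end{itemize}
\end{definition}

Up to a constant factor in $\eps$, this is the usual statistical definition by simulation: the simulator samples the view and the leakage conditional on the output of the corrupt party. By averaging, (ii) and (iii) remain true if the function $L$ is chosen at random, independently of everything else, and its description is added to the condition.

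\paragraph{Codes.}
Let $\F$ be the field with $q=64$ elements, and let $*$ denote the coordinatewise product of vectors.

\begin{proposition}[multiplicative codes, \cite{cc,gs,shum}]\label{p:mult}
There is an infinite increasing sequence of integers, called \emph{admissible lengths}, in which the ratio of consecutive terms is bounded and the following holds. For each admissible $\kappa$ and $k=\lfloor\kappa/20\rfloor$, one can construct in polynomial time a linear code $\mathcal C\subseteq\F^k\times\F^\kappa$ and a linear map $\Lambda:\F^\kappa\to\F^k$ such that
\begin{itemize}
\item[(a)] the projection of $\mathcal C$ to any $2k$ coordinates is surjective;
\item[(b)] $\Lambda(u*v)=U*V$ for all $(U,u),(V,v)\in\mathcal C$.
\end{itemize}
\end{proposition}

These parameters are obtained as follows. Take a curve of large genus $\gamma$ in the Garcia--Stichtenoth tower over $\F$. It has more than $7\gamma$ rational points. Put $\kappa=6\gamma$, and evaluate the Riemann--Roch space of a one-point divisor of degree $2\gamma+2k-1$ at $k+\kappa$ other points. The Riemann--Roch theorem gives (a). Twice the degree is less than $\kappa$, so a product of two such functions is determined by $\kappa$ of its values, which gives (b). Note that $\Lambda$ is surjective, by (a) and (b).

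\begin{proposition}[codes of large distance, \cite{abnnr}]\label{p:dist}
For every $\zeta\in(0,1)$ there is an integer $B$ such that for every $d\ge1$ there is a polynomial-time encoding of $d$-bit strings by $N\le Bd$ symbols of $B$ bits each, in which two distinct strings get equal symbols in at most $\zeta N$ positions.
\end{proposition}

\section{From Leakage to Combinatorics of Codes}

We first recall why a single inner product is not enough.

\begin{example}[the inner product]
Alice holds $(x,\alpha)$ and Bob holds $(y,\beta)$, uniformly random subject to $\alpha+\beta=\langle x,y\rangle$. The parties can generate this correlation by themselves. Bob announces the first half of $y$, Alice announces the second half of $x$, and each computes one half of the inner product and adds a common random mask. Each party learns only half of the other's vector. Therefore an extractor that tolerated this much leakage would give oblivious transfer from scratch.
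\end{example}

We will use many short inner products, of blocks that encode $x$ and $y$ redundantly. The encoding must guarantee that the adversary cannot learn much about many blocks without learning almost the whole string. The relevant property is \emph{list recovery}; see \cite{guv} for its connection with the condensing of randomness.

\begin{definition}
A map $\Phi=(\Phi_1,\ldots,\Phi_m):\{0,1\}^n\to\Sigma^m$ is \emph{$(\eta,R)$-list-recoverable} if for all sets $S_1,\ldots,S_m\subseteq\Sigma$ of size at most $|\Sigma|^{1-\eta}$, there are at most $R$ strings $y$ such that $\Phi_j(y)\in S_j$ for more than $\eta m$ positions $j$.
\end{definition}

From now on $\eta=1/600$. Our alphabet is $\Sigma=\F^s$, so that a block has $\ell=6s$ bits.

\begin{lemma}\label{l:code}
There are absolute constants $C_0,C_1$ such that whenever $C_0\sqrt n\le g\le n$, there is an $(\eta,2^{g/8})$-list-recoverable map $\Phi:\{0,1\}^n\to(\F^s)^m$ with
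\[
s\text{ odd},\qquad 3\le s\le C_1n/g,\qquad g/\ell\le m\le g/24 .
\]
For fixed $\delta>0$ and $g\ge\delta n$, the map is computable in polynomial time.
\end{lemma}

The proof, by concatenation of codes, is in the Appendix. The next lemma says that a few random blocks have almost full entropy, even when the encoded string has very little. Its proof exposes the blocks one at a time, in the manner of Nisan and Zuckerman \cite{nz}.

\begin{lemma}\label{l:sample}
Let $\Phi$ be as in Lemma~\ref{l:code}, let $2^{-g/8}\le\eta$, and let $\kappa\le g/(8\ell)$. Let $y$ be uniform on a set $\Omega\subseteq\{0,1\}^n$ with $|\Omega|\ge2^{g/2}$. Independently, choose a uniformly random sequence $\mathbf j=(j_1,\ldots,j_\kappa)$ of distinct positions. Put $b=(\Phi_{j_1}(y),\ldots,\Phi_{j_\kappa}(y))$, and let $p_{\mathbf j}$ be the distribution of $b$ given $\mathbf j$. Then
\[
\Pr\big[\,p_{\mathbf j}(b)>2^{-(1-5\eta)\ell\kappa}\,\big]\le 2^{-g/8}+e^{-2\eta^2\kappa}.
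\]
\end{lemma}

\begin{proof}
The \emph{past} at step $i$ is $(j_1,b_1,\ldots,j_{i-1},b_{i-1})$. Given the past, $y$ is uniform on a set $\Omega_i\subseteq\Omega$, and $j_i$ is independent of $y$ and uniform on at least $m-\kappa\ge m/2$ positions. For each $j$, let $S_j$ be the set of values that $\Phi_j(y)$ takes with probability greater than $2^{-(1-\eta)\ell}$ given the past. Then $|S_j|\le|\Sigma|^{1-\eta}$. Call step $i$ \emph{heavy} if $b_i\in S_{j_i}$.

\smallskip\noindent
\emph{Claim 1.} With probability at least $1-2^{-g/8}$, all the sets $\Omega_i$ have size at least $2^{g/4}$.

\smallskip\noindent
\emph{Proof of Claim 1.} For fixed $\mathbf j$, the value of $b$ splits $\Omega$ into at most $2^{\ell\kappa}\le2^{g/8}$ classes. The classes of size less than $2^{g/4}$ contain at most $2^{3g/8}$ strings in total. Each $\Omega_i$ contains the class of $y$.

\smallskip\noindent
\emph{Claim 2.} Given any past with $|\Omega_i|\ge2^{g/4}$, step $i$ is heavy with probability at most $3\eta$.

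\smallskip\noindent
\emph{Proof of Claim 2.} At most $2^{g/8}$ strings satisfy $\Phi_j(y)\in S_j$ in more than $\eta m$ positions. They have probability at most $2^{-g/8}\le\eta$. For every other string, the position $j_i$ makes the step heavy with probability at most $\eta m/(m/2)=2\eta$.

\smallskip
By Claim~2, the number of heavy steps with $|\Omega_i|\ge2^{g/4}$ is stochastically dominated by a binomial variable with parameters $\kappa$ and $3\eta$. By Hoeffding's inequality it exceeds $4\eta\kappa$ with probability at most $e^{-2\eta^2\kappa}$. So, apart from the two exceptional events, at most $4\eta\kappa$ steps are heavy. The number $p_{\mathbf j}(b)$ is the product of the probabilities of $b_i$ given the past and $j_i$. Hence it is at most $2^{-(1-\eta)(1-4\eta)\ell\kappa}\le2^{-(1-5\eta)\ell\kappa}$.
\end{proof}

\section{Extraction with the Spectral Method}

\subsection{Secrecy from the Graph Spectrum}

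Write $s=2h+1$. In the protocol, a party will use $h+1$ random linear functions of each selected block. Their values specify a random $h$-dimensional affine subspace through the block. So the graph that concerns us is the incidence graph of points and $h$-dimensional affine subspaces of $\F^s$, a relative of the graph of points and lines used in \cite{gr}.

Its spectrum is easy to find. Fix a non-trivial additive character $\chi$ of $\F$, and let $G:\F^s\to\F^{h+1}$ be a uniformly random surjective linear map. Two steps of the random walk on the graph add to a point a random vector of $\ker G$. The eigenfunctions of this operation are the characters $b\mapsto\chi(\langle\xi,b\rangle)$, and for $\xi\ne0$ the eigenvalue is
\begin{equation}\label{eq:eigen}
\Pr[\xi\in\operatorname{im}G^{\top}]=\frac{q^{h+1}-1}{q^s-1}\le q^{-h}.
\end{equation}
In the $\kappa$-th tensor power, a character with more than $k$ non-zero blocks has eigenvalue at most $q^{-h(k+1)}$. In the next lemma we mask the message with a codeword, so that only these characters can carry information about the secret. The rest is the calculation behind the expander mixing lemma.

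\begin{lemma}\label{l:mix}
Let $\mathcal D\subseteq\F^\kappa$ be a subspace whose projection to any $k$ coordinates is surjective. Let $\mu$ be a measure on $(\F^s)^\kappa$ of total mass at most $1$, with $\mu(b)\le q^{\Delta-s\kappa}$ for all $b$. Let $G_1,\ldots,G_\kappa:\F^s\to\F\times\F^h$ be independent uniformly random surjective linear maps. For $w\in\F^\kappa$, let $\mu_w$ be the measure of the message
\[
\big(G_ib_i+(v_i,0)\big)_{i\le\kappa},
\]
where $b$ has measure $\mu$ and $v$ is independent and uniform in $w+\mathcal D$. Then
\[
\E_{G_1,\ldots,G_\kappa}\Big[\max_{w,w'}\ \tfrac12\|\mu_w-\mu_{w'}\|_1\Big]\le q^{(\Delta-h(k+1))/2}.
\]
\end{lemma}

\begin{proof}
For a function $f$ on a vector space $\mathcal V$ over $\F$, put $\hat f(\xi)=\sum_b f(b)\chi(\langle\xi,b\rangle)$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:parseval}
\|f\|_1^2\le|\mathcal V|\sum_b f(b)^2=\sum_\xi|\hat f(\xi)|^2 .
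\end{equation}
Fix the maps $G_i$. A character of the message space is indexed by a pair $(\lambda,\lambda')$, with $\lambda\in\F^\kappa$ and $\lambda'\in(\F^h)^\kappa$. Put $\xi_i=G_i^\top(\lambda_i,\lambda'_i)$. Then
\[
\hat\mu_w(\lambda,\lambda')=
\begin{cases}
\chi(\langle\lambda,w\rangle)\,\hat\mu(\xi)&\text{if }\lambda\in\mathcal D^\perp,\\
0&\text{otherwise.}
\end{cases}
\]
This depends on $w$ only if $\lambda$ is a non-zero vector of $\mathcal D^\perp$. By the assumption on $\mathcal D$, such a vector has more than $k$ non-zero coordinates. The maps $G_i^\top$ are injective. Therefore $\xi$ has more than $k$ non-zero blocks, and different pairs $(\lambda,\lambda')$ give different $\xi$.

Let $\Xi$ be the set of all $\xi\in(\F^s)^\kappa$ with more than $k$ non-zero blocks. From \eqref{eq:parseval} we obtain
\[
\max_{w,w'}\big(\tfrac12\|\mu_w-\mu_{w'}\|_1\big)^2\le\sum_{\xi\in\Xi}|\hat\mu(\xi)|^2\prod_{i\le\kappa}\mathbf 1[\xi_i\in\operatorname{im}G_i^\top].
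\]
By \eqref{eq:eigen} and \eqref{eq:parseval}, the expectation of the right-hand side is at most
\[
q^{-h(k+1)}\,q^{s\kappa}\sum_b\mu(b)^2\le q^{\Delta-h(k+1)} .
\]
Jensen's inequality completes the proof.
\end{proof}

\subsection{The Correlation and the Protocol}

Let $C\sqrt n\le g\le n$, where $C$ is a large constant; in particular $g\ge C^2$. Take $\Phi,s,m$ from Lemma~\ref{l:code}. Let $\kappa$ be the largest admissible length not exceeding $g/(8\ell)$. Since $g/(8\ell)\ge g^2/(48C_1n)$, such a length exists, and
\begin{equation}\label{eq:kappa}
\kappa=\Omega(g^2/n).
\end{equation}
Take $k=\lfloor\kappa/20\rfloor$, $\mathcal C$, and $\Lambda$ from Proposition~\ref{p:mult}. Fix an $\F_2$-linear map $\pi:\F\to\F_2$ with $\pi(1)=1$, applied to vectors coordinatewise.

\smallskip

\emph{The correlation.}
The dealer chooses independently and uniformly two strings $x,y\in\{0,1\}^{n-6m}$ and a vector $\alpha\in\F^m$. The strings are padded with zeros when $\Phi$ is applied to them. The dealer computes
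\[
\beta_j=\alpha_j+\langle\Phi_j(x),\Phi_j(y)\rangle,\qquad j=1,\ldots,m,
\]
and gives $X=(x,\alpha)$ to Alice and $Y=(y,\beta)$ to Bob. Each share has $n$ bits. The distribution is symmetric in $X$ and $Y$, because $\F$ has characteristic $2$.

\smallskip

\emph{The protocol.}
Alice chooses a uniform $U\in\{0,1\}^k\subset\F^k$, and then a uniform $u$ such that $(U,u)\in\mathcal C$. Bob chooses $(V,v)$ in the same way. Bob also chooses a uniformly random sequence of distinct positions $j_1,\ldots,j_\kappa$ and independent uniformly random invertible matrices $M_1,\ldots,M_\kappa\in\F^{s\times s}$. Split the transformed blocks according to $\F^s=\F\times\F^h\times\F^h$:
\[
M_i\,\Phi_{j_i}(x)=(a_i^0,a_i',a_i''),\qquad
(M_i^{-1})^{\top}\,\Phi_{j_i}(y)=(b_i^0,b_i',b_i'').
\]
\begin{enumerate}
\item For each $i\le\kappa$, Bob sends $j_i$, $M_i$, $b_i'$, and $e_i=b_i^0+v_i$.
\item For each $i\le\kappa$, Alice sends $a_i''$ and $d_i=a_i^0+u_i$.
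\end{enumerate}
Then Alice and Bob compute, respectively,
\[
\sigma^A_i=\alpha_{j_i}+\langle a_i',b_i'\rangle+a_i^0e_i,\qquad
\sigma^B_i=\beta_{j_i}+\langle a_i'',b_i''\rangle+d_iv_i .
\]
Alice outputs $U$ and $P=\pi(\Lambda(\sigma^A))$. Bob outputs $V$ and $Q=\pi(\Lambda(\sigma^B))$.

\begin{remark}
The pair $(X,Y)$ is a uniformly random edge of a regular bipartite graph of density $2^{-6m}$. Its mutual information is only $6m\le g/4$. Nevertheless, Theorem~\ref{th:main} shows that it remains useful after any condition of length $n-g$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}
\emph{The distribution of the output.}
The two changes of basis preserve the inner product, so
\[
\alpha_{j_i}+\beta_{j_i}=a_i^0b_i^0+\langle a_i',b_i'\rangle+\langle a_i'',b_i''\rangle .
\]
In characteristic $2$ this gives
\[
\sigma_i^A+\sigma_i^B=a_i^0b_i^0+a_i^0(b_i^0+v_i)+(a_i^0+u_i)v_i=u_iv_i .
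\]
Hence $P\oplus Q=\pi(\Lambda(u*v))=U\wedge V$. The elements $\alpha_{j_1},\ldots,\alpha_{j_\kappa}$ are jointly uniform and independent of $x$, $y$, and all coins, and the map $\pi\circ\Lambda$ is additive and surjective. Therefore $P$ is uniform and independent of $(U,V)$. Condition (i) of Definition~\ref{def:ext} holds with no error.

\smallskip

\emph{The effect of the leakage.}
We check condition (ii). Fix a function $L$ with values in $\{0,1\}^{n-g}$. Given $X$, the string $y$ is uniform and determines $Y$. So, given $(X,L)$, it is uniform on a set $\Omega$. This set is one of at most $2^{n-g}$ classes that partition $2^{n-6m}\ge2^{n-g/4}$ strings. Consequently
\[
\Pr\big[\,|\Omega|<2^{g/2}\,\big]\le \frac{2^{n-g}\,2^{g/2}}{2^{n-g/4}}=2^{-g/4}.
\]
Fix a value of $(X,L)$ with $|\Omega|\ge2^{g/2}$. For each $\mathbf j$, let $\mu$ be the restriction of the distribution $p_{\mathbf j}$ from Lemma~\ref{l:sample} to the points of probability at most $q^{-(1-5\eta)s\kappa}$. By that lemma, the discarded mass is at most $2^{-g/8}+e^{-2\eta^2\kappa}$ on average over $\mathbf j$.

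\smallskip

\emph{The secrecy of $V$.}
Put $\mathcal D=\{v:(0,v)\in\mathcal C\}$. By Proposition~\ref{p:mult}(a), its projection to any $k$ coordinates is surjective. Given $V$, the vector $v$ is uniform in a coset of $\mathcal D$ and is independent of $X$, $y$, $L$, the positions, and the matrices. The maps $G_i:\Phi_{j_i}(y)\mapsto(b_i^0,b_i')$ are independent uniformly random surjections. Thus the pairs $(e_i,b_i')$ form exactly the message considered in Lemma~\ref{l:mix}, with
\[
\Delta=5\eta s\kappa=\frac{s\kappa}{120},\qquad h(k+1)\ge\frac s3\cdot\frac\kappa{20}=\frac{s\kappa}{60}.
\]
On average over the matrices, the measures of the message for any two values of $V$ are therefore at distance at most $q^{-s\kappa/240}$.

Alice's coins are independent of all these variables, and her own message is computed from her share, her coins, and Bob's message. Restoring the discarded mass, we find that $V$ is $\eps$-uniform given her view and $L$, where
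\[
\eps=2^{-g/4}+2^{-g/8}+e^{-2\eta^2\kappa}+q^{-s\kappa/240}.
\]
Condition (iii) follows in the same way, with $x$, $u$, and the maps $\Phi_{j_i}(x)\mapsto(a_i^0,a_i'')$. It does not matter that Bob chose the positions and the matrices, since they are public and independent of $(X,Y,L)$.

\smallskip

\emph{The parameters.}
By \eqref{eq:kappa}, we have $k\ge cg^2/n$ and $\eps\le2^{-cg^2/n}$ for a small constant $c$, provided that $C$ is large enough. Apart from evaluating $\Phi$ and constructing $\mathcal C$, the dealer and the parties only sample and do linear algebra. The claim on the running time follows from Lemma~\ref{l:code} and Proposition~\ref{p:mult}.
\end{proof}

\section{Arbitrary Correlations}

In this section we prove Theorem~\ref{th:converse}. Fix a correlation and a protocol as in that theorem, with $t=n-g$ and $\eps=2^{-40}$. The letter $p$ denotes the joint distribution of $(X,Y,T)$, as well as its marginal and conditional distributions. The letters $x,y,\tau$ now denote values of $X,Y,T$.

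We begin by observing that private coins cannot protect a party whose share is known.

\begin{lemma}\label{l:determined}
There is a function $\phi$ such that $\Pr[U_1\ne\phi(X,T)]\le3\eps$. The same holds for $V_1$ and $(Y,T)$.
\end{lemma}

\begin{proof}
Put $A_0=P_1$ and $A_1=P_1\oplus U_1$. Let $e_v(X,T)\in[0,1/2]$ be the error probability of the best guess of $A_v$ given $(X,T)$. By (R1), the pair $(A_0,A_1)$ is independent of $(V_1,Q_1)$ given $(X,T)$. Using conditions (i) and (ii), we get
\[
\eps\ge\Pr[Q_1\ne A_{V_1}]\ge\E\,e_{V_1}(X,T)\ge\tfrac12\E\,[e_0(X,T)+e_1(X,T)]-\tfrac\eps2 .
\]
So both bits can be guessed with total error at most $3\eps$, and $U_1=A_0\oplus A_1$. Definition~\ref{def:ext} is symmetric in the two parties, which gives the second claim.
\end{proof}

Next we show that each share keeps almost $t$ bits of uncertainty after a run. The leakage used here is a fingerprint, as in the Slepian--Wolf theorem and in Muchnik's conditional descriptions \cite{muchnik}.

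\begin{lemma}\label{l:fingerprint}
Each of the events $p(X|Y,T)>2^{40-t}$ and $p(Y|X,T)>2^{40-t}$ has probability at most $10\eps$.
\end{lemma}

\begin{proof}
Let $\rho$ be the probability of the first event. Choose a uniformly random function $f:\{0,1\}^n\to\{0,1\}^t$ and leak $f(X)$ to Bob. After the run, Bob lists all $x$ with $p(x|Y,T)>2^{40-t}$. There are at most $2^{t-40}$ of them. If some $x$ on the list has $f(x)=f(X)$, he takes the first such $x$ and guesses $U_1=\phi(x,T)$. Otherwise he guesses at random.

A listed string other than $X$ has the right fingerprint with probability at most $2^{-40}=\eps$. By Lemma~\ref{l:determined}, Bob is therefore correct with probability at least $\rho+(1-\rho)/2-4\eps$. By condition (iii), this is at most $1/2+\eps$. Hence $\rho\le10\eps$. The second event is symmetric.
\end{proof}

A rare run may still reveal both shares completely. Since we are going to repeat the protocol many times, we must remove such runs. Put $\theta=2^{-17}$. Call a triple $(x,y,\tau)$ \emph{typical} if
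\[
p(x,y|\tau)\le2^{120-2t}\qquad\text{and}\qquad p(x,y)\ge2^{-2n-40}.
\]
Call a pair $(x,y)$ \emph{good} if a run on this pair gives a typical triple with probability at least $1-\theta$.

\begin{lemma}\label{l:typical}
(a) The pair $(X,Y)$ is good with probability at least $1-\theta$.

(b) Every typical triple satisfies $p(\tau|x,y)\le2^{2g+160}\,p(\tau)$.

(c) Every good pair satisfies $(1-\theta)\,p(x,y)\le2^{2g+120}\,2^{-2n}$.
\end{lemma}

\begin{proof}
(a) The ratio $p(Y|T)/p(Y|X,T)$ has expectation at most $1$, so it exceeds $2^{40}$ with probability at most $\eps$. Outside this event and the two events of Lemma~\ref{l:fingerprint},
\[
p(X,Y|T)=p(X|Y,T)\,p(Y|T)\le2^{120-2t}.
\]
The pairs with $p(x,y)<2^{-2n-40}$ have total probability at most $\eps$. So a triple fails to be typical with probability at most $22\eps\le\theta^2$. Now apply Markov's inequality.

(b) This follows from $p(\tau|x,y)=p(x,y|\tau)\,p(\tau)/p(x,y)$.

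(c) Sum the inequality $p(x,y,\tau)\le2^{120-2t}p(\tau)$ over all $\tau$ for which $(x,y,\tau)$ is typical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Put
\[
b=2g+2k+161,\qquad J=\Big\lfloor\frac t{b+4}\Big\rfloor+1 .
\]
In the \emph{repeated experiment}, we draw $(X,Y)$ from $p$ conditioned on being good. On this pair we perform $J$ independent runs, each conditioned on giving a typical triple. An upper index denotes the number of a run, and a bar denotes the tuple of all $J$ values.

After run $j$, let Bob announce $V^j$. Then Alice can compute the key
\[
K^j=P^j\oplus(U^j\wedge V^j),
\]
which should be equal to Bob's string $Q^j$. Write $W^j=(T^j,V^j,K^j)$, and let $W^{-j}$ be the tuple of all $W^i$ with $i\ne j$. We bound the quantity $I(\bar K:\bar Q\,|\,\bar T,\bar V)$ in the repeated experiment from above and from below. We will use that
\begin{equation}\label{eq:small}
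\gamma k+H_2(\gamma)\le k/1000\qquad\text{for all }\gamma\le4\theta .
\end{equation}

\noindent
\emph{Claim 1.} $I(\bar K:\bar Q\,|\,\bar T,\bar V)\le2g+121+2\theta J$.

\smallskip\noindent
\emph{Proof of Claim 1.} Consider a reference experiment in which $X$ and $Y$ are independent and uniform, and the $J$ runs are not conditioned. The runs and Bob's announcements together form a protocol with transcript $(\bar T,\bar V)$. By (R2), in this experiment $\bar K$ and $\bar Q$ are independent given $(\bar T,\bar V)$. By Lemma~\ref{l:typical}(a,c), the probability of any outcome in the repeated experiment is at most $2^{2g+120}(1-\theta)^{-J-2}$ times its reference probability. Now apply \eqref{eq:dom} and the inequality $-\log(1-\theta)\le2\theta$.

\smallskip\noindent
\emph{Claim 2.} Fix $j$. There are a randomly chosen $t$-bit leakage function and a variable $\hat W$, computed from this function and its value, with the following property. In an ordinary run, $(T,U,P,V,Q,\hat W)$ is $3\theta$-close to the tuple $(T^j,U^j,P^j,V^j,Q^j,W^{-j})$ of the repeated experiment.

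\smallskip\noindent
\emph{Proof of Claim 2.} If $J=1$, nothing has to be leaked. Otherwise $t\ge(J-1)b+4$, and we use rejection sampling (compare \cite{hjmr}). Let $\nu$ be the distribution of $J-1$ independent triples, each consisting of a transcript drawn from $p(\tau)$ and two independent uniform $k$-bit strings. For a good pair $(x,y)$, let $\nu_{xy}$ be the distribution of $W^{-j}$ given this pair. By Lemma~\ref{l:typical}(b),
\[
\nu_{xy}\le2^{(J-1)b}\,\nu .
\]
The leakage function contains a list of $2^t$ independent samples from $\nu$, and independent coins. On a good pair $(x,y)$, it accepts each sample $w$ with probability $2^{-(J-1)b}\nu_{xy}(w)/\nu(w)$ and outputs the index of the first accepted sample. If none is accepted, or if the pair is not good, it outputs the first index. Let $\hat W$ be the sample with this index.

On a good pair, each trial succeeds with probability exactly $2^{-(J-1)b}$, and an accepted sample has distribution $\nu_{xy}$. All trials fail with probability at most $e^{-16}<\theta$. Conditioning the pair on being good costs another $\theta$ in distance, and so does conditioning the run on being typical.

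\smallskip\noindent
\emph{Claim 3.} In the repeated experiment, $H(K^j\,|\,T^j,V^j,W^{-j})\ge0.498\,k$ and $H(K^j|Q^j)\le0.001\,k$.

\smallskip\noindent
\emph{Proof of Claim 3.} Consider an ordinary run with the leakage of Claim~2, and put $Z=(T,\hat W)$. By condition (iii), \eqref{eq:cont}, and \eqref{eq:small}, we have $H(U|Z)\ge0.999\,k$.

For $v\in\{0,1\}^k$, put $K(v)=P\oplus(U\wedge v)$. If $v'$ is the bitwise complement of $v$, then $K(v)\oplus K(v')=U$. Therefore
\[
H(K(v)|Z)+H(K(v')|Z)\ge H(U|Z).
\]
Let $\tilde V$ be uniform and independent of everything else. Averaging over $v$, we obtain $H(K(\tilde V)\,|\,Z,\tilde V)\ge0.499\,k$. By condition (ii) and Claim~2, the tuple $(K(\tilde V),Z,\tilde V)$ is $(\eps+3\theta)$-close to $(K^j,(T^j,W^{-j}),V^j)$. The first inequality follows from \eqref{eq:cont} and \eqref{eq:small}.

By condition (i) and Claim~2, we have $\Pr[K^j\ne Q^j]\le\eps+3\theta$. Fano's inequality and \eqref{eq:small} give the second inequality.

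\smallskip
We now put the claims together. By the chain rule and Claim~3,
\[
I(\bar K:\bar Q\,|\,\bar T,\bar V)\ge\sum_{j\le J}\Big(H(K^j\,|\,T^j,V^j,W^{-j})-H(K^j|Q^j)\Big)\ge0.497\,Jk .
\]
Since $2\theta J\le0.001\,Jk$, Claim~1 implies
\[
Jk\le6g+363 .
\]
In particular $k\le6g+363$, and so $b+4\le14g+891$. By the choice of $J$ we have $t<J(b+4)$. Hence
\[
kn=kt+kg\le Jk\,(b+4)+kg\le(6g+363)(15g+891)\le90\,(g+61)^2 .\qedhere
\]
\end{proof}

\section{Conclusion}

Theorems~\ref{th:main} and~\ref{th:converse} determine, up to constant factors, how many oblivious transfers can survive a given amount of leakage. The limit of one half is a property of the inner product. With the best correlation, the limit is $n-\Theta(\sqrt n)$.

Some questions remain. Our construction is polynomial-time when the gap $g$ is linear in $n$. For much smaller gaps it relies on a code obtained by the probabilistic method, and an explicit version of Lemma~\ref{l:code} would make it efficient down to the threshold. We do not know whether the error $2^{-\Omega(g^2/n)}$ is optimal when $g=o(n)$. We have not optimized the constants, which are far apart in the two theorems. Finally, we have not considered parties that deviate from the protocol.

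\appendix

\section{A Technical Lemma and the Proof of Lemma~\ref{l:code}}

Put $\zeta=\eta/2$. We first obtain a short list-recoverable code by a random choice, and then concatenate it with a code of large distance.

\begin{lemma}\label{l:inner}
Let $|\Sigma|=2^\ell$ and $\zeta^2\ell m_0>w+2m_0$. Then there is a $(\zeta,2^\ell-1)$-list-recoverable map $\Psi:\{0,1\}^w\to\Sigma^{m_0}$.
\end{lemma}

\begin{proof}
Choose all symbols of all codewords independently and uniformly. Fix sets $S_1,\ldots,S_{m_0}$ of size at most $2^{(1-\zeta)\ell}$. A given codeword hits more than $\zeta m_0$ of them with probability at most $2^{m_0-\zeta^2\ell m_0}$. There are at most $2^{m_02^\ell}$ choices of the sets, and at most $2^{w2^\ell}$ choices of $2^\ell$ distinct messages. So the map fails with probability at most
\[
2^{2^\ell(w+2m_0-\zeta^2\ell m_0)}<1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:code}]
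Let $B$ be the constant of Proposition~\ref{p:dist} for $\zeta$, and put $D=\lceil32B^2/\zeta^2\rceil$. Let $s$ be the least odd integer with $s\ge Dn/g$, so that $3\le s\le(D+2)n/g$. Put
\[
\ell=6s,\qquad d=\Big\lfloor\frac g{8B\ell}\Big\rfloor,\qquad z=\Big\lceil\frac nd\Big\rceil,\qquad w=Bz,\qquad m_0=\Big\lfloor\frac{2w}{\zeta^2\ell}\Big\rfloor+1 .
\]
If $C_0$ is large enough, then $d\ge1$. Also $n\le dz\le2n$. Since $\zeta^2\ell\ge4$ and $\zeta^2\ell m_0>2w$, Lemma~\ref{l:inner} gives a map $\Psi$ for $\Sigma=\F^s$.

\smallskip

\emph{The encoding.}
Pad an $n$-bit string to $z$ rows of $d$ bits, and encode each row by the code of Proposition~\ref{p:dist}. This gives $N\le Bd$ columns of $w$ bits each. Two distinct strings have equal columns in at most $\zeta N$ positions. Now encode each column by $\Psi$. The result is a map $\Phi$ with $m=Nm_0$ blocks.

\smallskip

\emph{List recovery.}
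Fix sets $S_1,\ldots,S_m$ of size at most $|\Sigma|^{1-\eta}$. Call a column of a string \emph{marked} if more than $\zeta m_0$ of its blocks lie in the corresponding sets. By Lemma~\ref{l:inner}, in each position a marked column has at most $2^\ell-1$ possible values. A string that hits more than $\eta m=2\zeta m$ sets has more than $\zeta N$ marked columns. Hence it is determined by the positions and values of its marked columns. The number of such strings is at most $2^{\ell N}\le2^{\ell Bd}\le2^{g/8}$.

\smallskip

\emph{The number of blocks.}
By the choice of $D$ and $d$,
\[
m\le Bd\Big(\frac{2Bz}{\zeta^2\ell}+1\Big)\le\frac{4B^2n}{\zeta^2\ell}+\frac g{8\ell}\le\frac g{48}+\frac g{48}=\frac g{24}.
\]
The columns determine the string, so $Nw\ge n$. Therefore $m\ge Nw/\ell\ge g/\ell$.

\smallskip

\emph{The running time.}
If $g\ge\delta n$, then $\ell=O(1/\delta)$ and $d\ge g/(16B\ell)$, so $w=O(1/\delta^2)$. The table of $\Psi$ then has size depending only on $\delta$, and it can be found by exhaustive search. The rest of the encoding takes polynomial time.
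\end{proof}

\end{document}
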